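# Uniqueness and optimal stability for two-power Hardy–Littlewood–Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euclidean and affine Riesz energies under a constraint involving two powers $1<a<q<b$, where $q$ is the Hardy–Littlewood–Sobolev (HLS) exponent. For all such powers and all orders of the potential, we prove that the maximizer is unique and nondegenerate, and we prove stability with optimal exponents. We also find the exact asymptotics of the best stability constants as $b-a\to0$. This answers a question of Wei and Wu and proves a conjecture of Greco, Huang, Liu and Moroz. A new rearrangement estimate reduces the affine statements to the Euclidean ones. It also gives sharp stability for the affine HLS inequality of Haddad and Ludwig.

## 1. Introduction

Let $n\ge1$, $0<\alpha<n$, $q=\frac{2n}{n+\alpha}$ and $p=q'=\frac{2n}{n-\alpha}$. Put $If=|x|^{\alpha-n}*f$ and $\mathcal H(f)=\int f\,If$. Let $\mu$ be normalized surface measure on $S^{n-1}$. The affine energy of $f\ge0$ is
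$$\mathcal A(f)=|S^{n-1}|\,\|w_f\|_{L^{n/\alpha}(\mu)},\qquad w_f(\xi)=\int_0^\infty t^{\alpha-1}\int f(x)f(x+t\xi)\,dx\,dt .$$
It is $SL(n)$-invariant, and it equals $\mathcal H(f)$ if $f$ is radial or $n=1$. Haddad and Ludwig [HL] proved
$$\mathcal H(f)\le\mathcal A(f)\le\mathcal H(f^*)\le C_0\|f\|_q^2,\tag{1.1}$$
where $f^*$ is the symmetric decreasing rearrangement and $C_0$ is Lieb's sharp constant [L].

Fix $\theta\in(0,1)$ and let
$$a=q-2(1-\theta)\varepsilon,\qquad b=q+2\theta\varepsilon,\qquad 0<\varepsilon<\bar\varepsilon:=\tfrac{q-1}{2(1-\theta)} .$$
Every pair $1<a<q<b<\infty$ arises in this way. Give $X=L^a\cap L^b$ the norm $\max(\|f\|_a,\|f\|_b)$. For $0\le f\in X$ write
$$A_f=\int f^a,\qquad B_f=\int f^b,\qquad M(f)=\theta A_f+(1-\theta)B_f,\qquad C_\varepsilon=\sup_{M(f)=1}\mathcal H(f).$$
Scaling and (1.1) give the sharp inequalities
$$\mathcal H(f)\le\mathcal A(f)\le C_\varepsilon\big(A_f^\theta B_f^{1-\theta}\big)^{2/q}\le C_\varepsilon M(f)^{2/q}.\tag{1.2}$$

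### Previous results

Greco, Huang, Liu and Moroz [GHLM, Theorem 1.2] proved that maximizers exist. They list uniqueness as open, and they conjecture an explicit maximizer for one pair $(a,b)$ [GHLM, Remark 1.1]. For $\alpha=2$ the radial problem is an ODE, to which shooting methods apply. For the endpoint $a=1$, which we do not treat, see [CGHMV] on uniqueness and [CLLS] on stability.

Wei and Wu [WW] studied $\theta=\frac12$, $n\ge2$. They proved $C_\varepsilon=C_0(1-\kappa\varepsilon^2+o(\varepsilon^2))$ with an explicit $\kappa$. For *sufficiently small* $\varepsilon$, they proved that there are *finitely many* radial maximizers and that both energies are quadratically stable in $X$. They bounded the best stability constants *from above* by $O(\varepsilon^2)$ and left a matching lower bound open.

Stability of the Euclidean HLS inequality is due to Carlen [Ca] and, with explicit constants, to Chen, Lu and Tang [CLT]. Stability of affine Sobolev inequalities is proved in [FLZ, FLY].

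### New results

**Theorem A.** For all $1<a<q<b$, the maximizer $f_\varepsilon=f_\varepsilon^*$ for $C_\varepsilon$ is unique up to translations. More strongly, the equation
$$Iu=\theta a\,u^{a-1}+(1-\theta)b\,u^{b-1}\tag{1.3}$$
has exactly one positive radial solution in $L^q$ of Morse index one. The kernel of its linearization consists of the translation modes.

Let $\mathcal M_{\mathcal H}$ be the set of translates of $f_\varepsilon$, and let $\mathcal M_{\mathcal A}=\{v\circ T:v\in\mathcal M_{\mathcal H},\ T\in SL(n)\}$. For $\mathcal F\in\{\mathcal H,\mathcal A\}$ and $Y\in\{L^q,X\}$, let $k_\varepsilon(\mathcal F,Y)$ be the largest constant such that
$$C_\varepsilon-\mathcal F(f)\ge k_\varepsilon(\mathcal F,Y)\operatorname{dist}_Y(f,\mathcal M_{\mathcal F})^2\qquad(f\ge0,\ M(f)=1).$$

**Theorem B.** Let $\mathcal F\in\{\mathcal H,\mathcal A\}$.

1. For every $\varepsilon_1<\bar\varepsilon$ there is $c>0$ such that, for $0<\varepsilon\le\varepsilon_1$, $f\geq0$ and $M(f)=1$,
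$$C_\varepsilon-\mathcal F(f)\ge c\,\varepsilon^2\Big(\operatorname{dist}_{L^q}(f,\mathcal M_{\mathcal F})^2+\operatorname{dist}_X(f,\mathcal M_{\mathcal F})^{\max(2,b)}\Big).$$
2. Both exponents are optimal for every $\varepsilon$. In particular, quadratic stability in $X$ holds if and only if $b\le2$.
3. For both choices of $Y$,
$$\lim_{\varepsilon\to0}\frac{k_\varepsilon(\mathcal F,Y)}{\varepsilon^2}=\frac{4\theta(1-\theta)C_0}{q\,\ell^2},\qquad \ell^q=\frac{\Gamma(\frac{q+1}2)\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac{n+q+1}2)} .$$
4. If $\theta=\frac12$, then $C_\varepsilon=C_0(1-\kappa\varepsilon^2+O(\varepsilon^4))$.

For $\theta=\frac12$, part 1 covers the whole range $0<\varepsilon<q-1$ and settles both forms of the question in [WW]. Part 3 shows that the asymptotic upper bound found there is the exact limit.

**Theorem C.** There is $C=C(n,\alpha)$ such that every $0\le f\in L^q$ satisfies
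$$\mathcal A(f)-\sup_{T\in SL(n)}\mathcal H(f\circ T)\le C\big(\mathcal H(f^*)-\mathcal A(f)\big).$$

**Corollary D.** Let $n\ge2$. There is $c(n,\alpha)>0$ such that, for $0\le f\in L^q$,
$$C_0\|f\|_q^2-\mathcal A(f)\ge c\inf_{\lambda\ge0,\ T\in GL(n),\ y}\big\|f-\lambda(1+|T(\cdot-y)|^2)^{-\frac{n+\alpha}2}\big\|_q^2 .$$
The exponent $2$ is optimal.

**Corollary E** (the conjecture of [GHLM]). For $a=\frac{2(n+1)}{n+\alpha+2}$ and $b=\frac{2(n+2)}{n+\alpha+2}$, the function $(1+|x|^2)^{-(n+\alpha+2)/2}$ maximizes $\mathcal H(f)/(A_f^\theta B_f^{1-\theta})^{2/q}$. It is the only maximizer up to multiples, dilations and translations.

Below, $\mathbb B_r$ is the centered ball of radius $r$. Constants may depend on $n,\alpha,\theta,\varepsilon_1$. The constants $c$ above are not explicit.

## 2. From the affine to the Euclidean energy

As in [WW], we apply Christ's theorem to level sets. That controls the star set of $f$ in an $L^1$ sense. We upgrade this to a quadratic quantity and then sum over all scales. Assume $n\ge2$, since Theorem C is trivial for $n=1$.

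Let $\mathcal T(E,F,G)=\int_G1_E*1_{-F}$. We use the following case of [Ch, Theorem 1]. Suppose that the balls $E^*,F^*,G^*$ have radii in $[1,\frac54]$ and that $\delta>\mathcal T(E^*,F^*,G^*)-\mathcal T(E,F,G)$. Then there are $T\in SL(n)$ and $y,z\in\mathbb R^n$ with
$$|(TE+y)\triangle E^*|+|(TF+y)\triangle(F^*-z)|+|TG\triangle(G^*+z)|\le C\sqrt\delta.\tag{2.1}$$

For a star set $\Omega=-\Omega$ with radial function $\rho_\Omega$ and $|\Omega|=|\mathbb B_1|$, define
$$\eta(\Omega)=\inf_{T\in SL(n)}\Big(1-\int\rho_{T\Omega}^\alpha\,d\mu\Big)\ge0 .$$

**Lemma 2.1.** If $r$ and the radii of $E^*,F^*$ lie in $[1,\frac54]$, then
$$\mathcal T(E^*,F^*,\mathbb B_r)-\mathcal T(E,F,r\Omega)\ge c\,\eta(\Omega).$$

*Proof.* Let $\delta$ exceed the left side and put $G=r\Omega$. By invariance we may take $T=\mathrm{Id}$ and $y=0$ in (2.1). Since $G=-G$, we get $|(G^*+z)\triangle(G^*-z)|\le C\sqrt\delta$, so $\min(|z|,1)\le C\sqrt\delta$. Hence (2.1) also holds with $z=0$, with a larger $C$.

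Put $\Phi=1_E*1_{-F}$ and $\Phi_*=1_{E^*}*1_{F^*}$. Then $\|\Phi-\Phi_*\|_\infty\le C\sqrt\delta$. By the Riesz rearrangement inequality,
$$\int(1_{G^*}-1_G)\Phi_*\le\mathcal T(E,F,G^*)-\mathcal T(E,F,G)+C\delta\le C\delta .$$
The function $\Phi_*$ is radially nonincreasing, and $-\Phi_*'\ge c$ on $[\frac12,\frac32]$. Since $|G|=|G^*|$, the left side equals $\int_{G\triangle G^*}|\Phi_*(x)-\Phi_*(r)|\,dx$. In polar coordinates this gives
$$\int_{S^{n-1}}\Big|\int_1^{\rho_\Omega}\min(|t-1|,1)\,t^{n-1}dt\Big|\,d\mu\le C\delta .$$
As a function of $\rho=\rho_\Omega$, the inner expression is comparable to $(\rho-1)^2$ for $\rho\le2$ and to $\rho^n$ for $\rho\ge2$. It is therefore at least $c\,[1-\rho^\alpha+\frac\alpha n(\rho^n-1)]$. Since $\int\rho_\Omega^n\,d\mu=1$, the lemma follows. ∎

*Proof of Theorem C.* For $f\ne0$ define $\Omega$ by $\rho_\Omega^\alpha=w_f/\|w_f\|_{L^{n/\alpha}(\mu)}$, and let $\|\cdot\|_\Omega$ be its gauge. Polar coordinates give
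$$\mathcal A(f)=\iint f(x)f(y)\|x-y\|_\Omega^{\alpha-n}dx\,dy,\qquad \mathcal H(f)=\mathcal A(f)\int\rho_\Omega^\alpha\,d\mu .$$
The star set of $f\circ T$ is $T^{-1}\Omega$. So the left side in Theorem C equals $\mathcal A(f)\eta(\Omega)$.

With $E_s=\{f>s\}$, the layer cake formula gives
$$\mathcal H(f^*)-\mathcal A(f)=(n-\alpha)\iiint r^{\alpha-n-1}\big[\mathcal T(E_s^*,E_t^*,\mathbb B_r)-\mathcal T(E_s,E_t,r\Omega)\big]dr\,ds\,dt,$$
with a nonnegative integrand. Let $\lambda=\frac54$. For $k\in\mathbb Z$, let $L_k$ be the set of $s$ for which $E_s^*$ has radius in $[\lambda^k,\lambda^{k+1})$, and put $x_k=|L_k|\lambda^{k(n+\alpha)/2}$.

For $s,t\in L_k$ and $r\in[\lambda^k,\lambda^{k+1})$, the bracket is at least $c\lambda^{2nk}\eta(\Omega)$, by Lemma 2.1 and scaling. Thus
$$\mathcal H(f^*)-\mathcal A(f)\ge c\,\eta(\Omega)\sum_kx_k^2 .$$
On the other hand, $f^*\le\sum_k|L_k|1_{\mathbb B_{\lambda^{k+1}}}$. By Young's inequality for sequences,
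$$\mathcal A(f)\le\mathcal H(f^*)\le C\sum_{j\le k}|L_j||L_k|\lambda^{jn+k\alpha}=C\sum_{j\le k}x_jx_k\lambda^{-(k-j)\frac{n-\alpha}2}\le C\sum_kx_k^2 .$$
The last two displays prove the theorem. ∎

Consequently, for any number $\mathcal C\ge\mathcal H(f^*)$,
$$\inf_{T\in SL(n)}\big(\mathcal C-\mathcal H(f\circ T)\big)\le C\big(\mathcal C-\mathcal A(f)\big).\tag{2.2}$$

*Proof of Corollary D.* By [Ca, CLT], $C_0\|f\|_q^2-\mathcal H(f)$ is at least a constant times the squared $L^q$ distance from $f$ to the HLS maximizers. Apply this to $f\circ T$ and use (2.2) with $\mathcal C=C_0\|f\|_q^2$.

For optimality take $f=U+tU(2\,\cdot)$, with $U$ a radial HLS maximizer and $t\downarrow0$. The deficit is $O(t^2)$. Rearrangement is an $L^q$ contraction, so the infimum is the distance to the two-dimensional manifold of radial maximizers. This is at least $ct$, because $U(2\,\cdot)$ is not tangent to that manifold at $U$. ∎

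## 3. A dual functional with an extra variable

The limit $\varepsilon\to0$ is singular because dilation invariance is restored. We remove the singularity by adding a real variable $\sigma$.

Let $\dot H$ be $\dot H^{\alpha/2}(\mathbb R^n)$, normed so that $\langle If,\psi\rangle=\int f\psi$. Then $\dot H\subset L^p$ and $\|If\|^2=\mathcal H(f)$. For $0\le\varepsilon\le\varepsilon_1$ and $\sigma\in\mathbb R$ put
$$\Theta(x)=\theta e^{-2(1-\theta)x}+(1-\theta)e^{2\theta x},\qquad\varphi_{\varepsilon,\sigma}(s)=s^q\,\Theta(\varepsilon\log s+\sigma).$$
The function $\Theta$ is strictly convex, with $\Theta(0)=1$, $\Theta'(0)=0$ and $\Theta''(0)=4\theta(1-\theta)$. Also $M(f)=\int\varphi_{\varepsilon,0}(f)$.

Let $G_{\varepsilon,\sigma}(t)=\sup_{s\ge0}(st-\varphi_{\varepsilon,\sigma}(s))$ and $g=G'$. Thus $g$ vanishes for $t\le0$ and is the inverse of $\varphi'$ for $t>0$. Note that
$$G_{\varepsilon,\sigma}\le G_{0,0}=c\,t_+^p,\qquad G_{0,\sigma}=\Theta(\sigma)^{1-p}G_{0,0}.$$
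The function $\varphi$ is a positive combination of $s^a$ and $s^b$, and $\varphi\ge s^q$. Hence, for $t>0$,
$$g\le t^{p-1},\qquad \frac g{b-1}\le tg'\le\frac g{a-1},\qquad|\partial_\sigma g|\le Cg.\tag{3.1}$$
Together with $\partial_\sigma G=-(\partial_\sigma\varphi)(g)$, this gives $|\partial_t^i\partial_\sigma^kG|\le Ct_+^{p-i}$ for $i+k\le2$.

Since $p>2$, dominated convergence shows that
$$J_\varepsilon(\psi,\sigma)=\tfrac12\|\psi\|^2-\int G_{\varepsilon,\sigma}(\psi)$$
is $C^2$ on $\dot H\times\mathbb R$. It also shows that $J,J',J''$ are norm continuous in $(\varepsilon,\psi,\sigma)$, *including at $\varepsilon=0$*.

Suppose that $\sigma=0$ and $\varepsilon$ stays in a compact subset of $(0,\bar\varepsilon)$. Then $g\le C\min(t^{1/(a-1)},t^{1/(b-1)})$ and $|\partial_\varepsilon g|\le Cg(1+|\log t|)$. So, for some $\eta>0$,
$$g+|\partial_\varepsilon g|\le Ct^{p-1}\min(t,1/t)^\eta.\tag{3.2}$$
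In particular $J_\varepsilon(\psi,0)$ and its $\psi$-gradient are $C^1$ in $(\varepsilon,\psi)$ for $\varepsilon>0$.

Define
$$D_\tau f=e^\tau f(e^{q\tau/n}\cdot),\qquad S_{\tau,y}\psi=e^{(q-1)\tau}\psi\big(e^{q\tau/n}(\cdot-y)\big),\qquad S_\tau=S_{\tau,0}.$$
The maps $S_{\tau,y}$ are unitary on $\dot H$, and $ID_\tau=S_\tau I$. A change of variables gives
$$J_\varepsilon(S_{\tau,y}\psi,\sigma-\varepsilon\tau)=J_\varepsilon(\psi,\sigma),\qquad g_{\varepsilon,\sigma-\varepsilon\tau}(S_\tau\psi)=D_\tau g_{\varepsilon,\sigma}(\psi).\tag{3.3}$$
So for every $\varepsilon\geq0$, $J_\varepsilon$ is invariant under an $(n+1)$-dimensional group of isometries.

A *solution* is a nonzero radial $V\in\dot H$ with $V=Iu$, where $u=g_{\varepsilon,0}(V)$. Then $u,V>0$ and (1.3) holds. We write
$$Q=g'(V)\in L^{n/\alpha},\qquad K\psi=I(Q\psi),\qquad Z=-x\cdot\nabla V .$$
The operator $K$ is compact, self-adjoint and nonnegative on $\dot H$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are those of $Q^{1/2}IQ^{1/2}$ on $L^2$. The $\psi$-Hessian of $J_\varepsilon$ is $1-K$.

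We use the following fact about a compact operator $K$.

**(F)** Suppose that $K_j\to K$ in norm and $w_j=K_jw_j+v_j+o(\|w_j\|)$, where $v_j$ converges in $\dot H$. If $w_j$ converges in distributions, then it converges in $\dot H$.

Indeed, if $\|w_j\|\to\infty$ along a subsequence, the unit vectors $w_j/\|w_j\|$ would be precompact and tend to zero in distributions. So $w_j$ is bounded, and the equation makes it precompact.

**Lemma 3.1.** The translations and dilations of a solution $V$ are differentiable curves in $\dot H$, and
$$K\partial_iV=\partial_iV,\qquad(1-K)Z=-\alpha V,\qquad\langle V,Z\rangle=\tfrac{n-\alpha}2\|V\|^2,\qquad J_\varepsilon(V,0)=\tfrac\alpha{2n}\|V\|^2 .$$
Moreover $\partial_\sigma J_\varepsilon(V,0)=0$, that is, $A_u=B_u$.

*Proof.* The functions $V_t=V(e^{-t}\cdot)$ satisfy $Ig(V_t)=e^{\alpha t}V_t$ and tend to $V$ in $\dot H$. Applying (F) to $(V_t-V)/t$ gives differentiability and the second identity. Translations are treated in the same way.

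Differentiating $\|V_t\|^2=e^{(n-\alpha)t}\|V\|^2$ gives the third identity. The relation $\frac d{dt}J_\varepsilon(V_t,0)|_{t=0}=0$ gives the fourth. For $\varepsilon>0$ the last claim follows by differentiating (3.3) in $\tau$. For $\varepsilon=0$ it follows from $\Theta'(0)=0$. ∎

Thus $\langle(1-K)Z,Z\rangle<0$, so $K$ has an eigenvalue greater than $1$ on radial functions. We call $V$ a *ground state* if its Morse index is one, that is, if $\lambda_2\le1$. We write
$$\dot V=\partial_\tau S_\tau V|_{\tau=0}=(q-1)V-\tfrac qnZ\in\dot H,\qquad\dot u=\partial_\tau D_\tau u|_{\tau=0}=u-\tfrac qnQZ\in L^q .$$

For $\varepsilon=0$, fix the solution $V_0=IU$ with $U=c(\lambda^2+|x|^2)^{-(n+\alpha)/2}$ and $\int U^q\log U=0$. We use three known facts.

* **(K1)** Every solution for $\varepsilon=0$ is $S_\tau V_0$ for some $\tau$ [CLO].
* **(K2)** At $V_0$, $\ker(1-K)=\operatorname{span}(\dot V_0,\partial_1V_0,\dots,\partial_nV_0)$ [CFW].
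* **(K3)** $V_0$ maximizes $\int\psi_+^p$ on the sphere $\|\psi\|=\|V_0\|$ [L]. Every maximizing sequence converges to $V_0$ after applying suitable maps $S_{\tau,y}$. This is Lions' concentration-compactness theorem; see [CFW].

## 4. Nondegeneracy

For $\alpha<2$, the usual tool is the oscillation theorem of Frank, Lenzmann and Silvestre [FLS]. It requires a monotone potential, and $g'$ is not monotone when $b>2$. We use a different argument, which needs no monotonicity of $Q$.

**Proposition 4.1.** If $\varepsilon>0$ and $V$ is a ground state, then $Z>0$ a.e. and $\ker(1-K)=\operatorname{span}(\partial_1V,\dots,\partial_nV)$.

*Proof.* **Step 1: nonradial directions.** The only eigenvalue above $1$ has a radial eigenfunction. So $K\le1$ on functions that are odd under reflection in a hyperplane $e^\perp$.

On such functions, $Q^{1/2}IQ^{1/2}$ acts in the half-space with a strictly positive kernel. By the Perron–Frobenius theorem, the eigenvalue $1$ is simple there and $\partial_eV$ has a strict sign a.e. Hence $V$ is strictly decreasing and $Z>0$ a.e.

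A kernel element orthogonal to all $\partial_iV$ has zero odd part for every $e$, so it is radial. It remains to exclude radial kernel elements.

**Step 2: two orthogonality relations.** On $W=L^2_{\rm rad}(dx/Q)\subset L^q$ consider the form
$$\mathcal E(h,k)=\int\frac{hk}Q-\int h\,Ik,\qquad\mathcal E(h)=\mathcal E(h,h).$$
It has exactly one negative direction. We must show that $\mathcal E(h,\cdot)=0$ implies $h=0$.

Let $\zeta=QZ>0$. By Lemma 3.1,
$$\zeta/Q-I\zeta=-\alpha V.\tag{4.1}$$
So $\mathcal E(\zeta)<0$, and the $\mathcal E$-orthogonal complement of $\zeta$ is $W_0=\{h\in W:\int Vh=0\}$. Therefore $\mathcal E\ge0$ on $W_0$, and $W_0$ contains the kernel.

Next, $u/Q=\gamma V$, where $\gamma=u\varphi''(u)/\varphi'(u)\in[a-1,b-1]$. In particular $u\in W$. Since $a<b$, $\gamma$ is a strictly increasing function of $u$, hence a strictly decreasing function of $|x|$.

Put $F_h(r)=\int_{\mathbb B_r}Vh$. This is continuous in $r$, and $|F_h|\le C\|h\|_W$. For $h\in W_0$, Fubini's theorem gives
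$$\mathcal E(u,h)=\int\gamma Vh=\int_0^\infty F_h\,|d\gamma| .$$
Subtract a multiple of $\zeta$ from $u$ to place it in $W_0$, and apply Cauchy–Schwarz for $\mathcal E$. With a constant $C_V$ depending on $V$, we obtain
$$\Big(\int_0^\infty F_h\,|d\gamma|\Big)^2\le C_V\,\mathcal E(h)\qquad(h\in W_0).\tag{4.2}$$

**Step 3: the case $\alpha\le2$.** We show that (4.2) improves itself to
$$\Big(\int_0^\infty|F_h|\,|d\gamma|\Big)^2\le C_V\,\mathcal E(h)\qquad(h\in W_0).\tag{4.3}$$
A kernel element then has $F_h\equiv0$, so it vanishes.

Let $d\nu=V\zeta\,dx$, a finite measure. Given $0<r_1<\dots<r_N=\infty$, define for $1\le i<N$
$$e_i=\frac{1_{\mathbb B_{r_i}}}{\nu(\mathbb B_{r_i})}-\frac{1_{\mathbb B_{r_{i+1}}\setminus\mathbb B_{r_i}}}{\nu(\mathbb B_{r_{i+1}}\setminus\mathbb B_{r_i})} .$$
These functions form a basis (the Helmert basis) of the step functions of $\nu$-mean zero on this partition. Clearly $F_{\zeta e_i}\ge0$. We claim that
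$$\mathcal E(\zeta e_i,\zeta e_j)\le0\qquad(i<j).\tag{4.4}$$

The function $e_i$ vanishes outside $\mathbb B_{r_j}$. On that ball $e_j$ equals its maximum $c_j$. By (4.1), on $\mathbb B_{r_j}$,
$$\zeta e_j/Q-I(\zeta e_j)=-\alpha c_jV+P_j,\qquad P_j=I\big(\zeta(c_j-e_j)\big).$$
The density $\zeta(c_j-e_j)$ is nonnegative and vanishes in $\mathbb B_{r_j}$. Away from the origin,
$$\Delta|x|^{\alpha-n}=(n-\alpha)(2-\alpha)|x|^{\alpha-n-2}\ge0 .$$
So $P_j$ is nonnegative, radial and subharmonic in $\mathbb B_{r_j}$, hence radially nondecreasing there. Since $V$ decreases, $P_j/V$ is nondecreasing too. Therefore $\mathcal E(\zeta e_i,\zeta e_j)=\int e_i\,(P_j/V)\,d\nu\le0$, which is (4.4).

For $h=\sum\beta_i\zeta e_i$ put $\tilde h=\sum|\beta_i|\zeta e_i$. Then $|F_h|\le F_{\tilde h}$, and $\mathcal E(\tilde h)\le\mathcal E(h)$ by (4.4). So (4.2) for $\tilde h$ gives (4.3) for $h$.

As the partition varies, such $h$ are dense in $W_0$, because $\zeta^2/Q$ is integrable and positive a.e. This proves (4.3).

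**Step 4: the case $\alpha>2$.** Here we use total positivity, as Lu [Lu] does for the off-diagonal HLS inequality. The mean of $|x-y|^{\alpha-n}$ over $|x|=r$, $|y|=s$ has the classical factorization
$$k(r,s)=c\,(rs)^{2-n}\int_0^\infty t^{n-\alpha-1}(r^2-t^2)_+^{\frac\alpha2-1}(s^2-t^2)_+^{\frac\alpha2-1}dt .$$
Since $x_+^{\alpha/2-1}$ is log-concave, the Cauchy–Binet formula gives $k(r,s)k(r',s')\ge k(r,s')k(r',s)$ for $r<r'$ and $s<s'$; see [Lu, Section 2].

Let $\psi_1>0$ be the top eigenfunction of $K$. The Markov operator $P\xi=I(Q\psi_1\xi)/(\lambda_1\psi_1)$ is self-adjoint on $L^2_{\rm rad}(Q\psi_1^2dx)$. Its kernel has monotone likelihood ratios, so $P$ preserves bounded nonincreasing functions. On functions of mean zero, $0\le\lambda_1P\le1$.

Suppose that $1$ is an eigenvalue of $\lambda_1P$. Choose $r$ so that the mean-zero function $\xi=1_{\mathbb B_r}-\text{const}$ is not orthogonal to its eigenspace. Then $(\lambda_1P)^k\xi$ converges to a nonzero nonincreasing eigenfunction $\xi_\infty$.

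The kernel element $h=Q\psi_1\xi_\infty\in W_0$ changes sign once, from positive to negative. Thus $F_h\ge0$ and $F_h\not\equiv0$. This contradicts (4.2). ∎

## 5. Uniqueness

**Lemma 5.1.** Let $V_j$ be ground states for parameters $\varepsilon_j\in(0,\varepsilon_1]$, with $\varepsilon_j\to\varepsilon$ and $\|V_j\|\le C$. Along a subsequence:

1. if $\varepsilon>0$, then $V_j$ converges in $\dot H$ to a ground state;
2. if $\varepsilon=0$, there are $\tau_j$ with $(S_{\tau_j}V_j,-\varepsilon_j\tau_j)\to(V_0,0)$.

In both cases the functions $Z$ associated with the convergent sequence also converge in $\dot H$.

*Proof.* (1) Monotonicity gives $V_j\le C|x|^{-n/p}$. By (3.2), the $u_j$ have a common majorant in $L^q$. Helly's theorem gives convergence of $u_j$ in $L^q$, hence of $V_j$ in $\dot H$. The limit is nonzero because $\|V_j\|^2\le\|V_j\|_p^p\le C\|V_j\|^p$. The condition $\lambda_2\le1$ is closed.

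(2) Let $\beta_j=\sup_rr^{n/q}u_j(r)<\infty$. Then $V_j\le C\beta_j|x|^{-n/p}$. By (3.1), $\beta_j\le(C\beta_j)^{p-1}$, so $\beta_j\ge c$.

Choose $\tau_j$ with $D_{\tau_j}u_j\ge c/2$ on $\mathbb B_1$. Rename $D_{\tau_j}u_j$ and $S_{\tau_j}V_j$ as $u_j$ and $V_j$, and put $\sigma_j=-\varepsilon_j\tau_j$. By (3.3), $(V_j,\sigma_j)$ is a critical point of $J_{\varepsilon_j}$ whose $\psi$-Hessian has index one.

By Helly's theorem, $u_j\to u\ne0$ and $V_j\to V=Iu$, both a.e. and weakly. The $\sigma_j$ are bounded, since otherwise $V_j=\varphi_{\varepsilon_j,\sigma_j}'(u_j)$ would tend to infinity on $\mathbb B_1$ along a subsequence. Let $\sigma_j\to\sigma$.

For $\psi=sV_j+tV$, expanding and using Fatou's lemma gives
$$\int\frac{u_j}{V_j}\psi^2-\|\psi\|^2=t^2\Big(\int\frac{u_j}{V_j}V^2-\|V\|^2\Big)\ge-o(1)\,t^2 .$$
Suppose that $\|V_j-V\|\ge c$ along a subsequence. Weak convergence then gives $\|\psi\|^2\ge c'(s^2+t^2)$. By (3.1),
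$$\int g_{\varepsilon_j,\sigma_j}'(V_j)\,\psi^2\ge\frac{1-o(1)}{q-1}\|\psi\|^2$$
on a two-dimensional space. Since $q<2$, this contradicts index one.

Thus $V_j\to V$ strongly, and $(V,\sigma)$ is a critical point of $J_0$. This forces $\Theta'(\sigma)=0$, so $\sigma=0$. Now apply (K1) and shift the $\tau_j$ by a constant.

The last assertion follows from $Z_j=K_jZ_j-\alpha V_j$ and (F). ∎

**Proposition 5.2.** For each $\varepsilon\in(0,\bar\varepsilon)$ there is at most one ground state.

*Proof.* We use continuation, in the spirit of [FLS]. Start from a ground state at $\varepsilon_1$. By Proposition 4.1 and the implicit function theorem in $\dot H_{\rm rad}$, it lies on a locally unique $C^1$ branch of solutions $V_\varepsilon$.

Nearby solutions are ground states. Indeed, the inequalities $\lambda_1>1>\lambda_{n+2}$ persist, and $1$ is always an eigenvalue of multiplicity at least $n$.

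Along the branch, Lemma 3.1 gives
$$\frac\alpha{2n}\frac d{d\varepsilon}\|V_\varepsilon\|^2=(\partial_\varepsilon J_\varepsilon)(V_\varepsilon,0)=\int u_\varepsilon^q\,\Theta'(\varepsilon\log u_\varepsilon)\log u_\varepsilon\ge0 .$$
So the norm stays bounded as $\varepsilon$ decreases. By Lemma 5.1(1) and local uniqueness, the branch extends to all of $(0,\varepsilon_1]$. Branches from distinct ground states never meet.

Let $z_0=(V_0,0)$ and $\Sigma=\{(\psi,\sigma):\psi\text{ radial},\ \psi\perp\dot V_0\}$. The Hessian of $J_0$ at $z_0$ is block diagonal, with blocks
$$1-K\qquad\text{and}\qquad(p-1)\Theta''(0)\int G_{0,0}(V_0)>0.\tag{5.1}$$
By (K2) it is invertible on $\Sigma$. Hence, for small $\varepsilon$, $J_\varepsilon|_\Sigma$ has exactly one critical point $z_\varepsilon$ in a fixed neighborhood of $z_0$.

Take two branches $V^1,V^2$. By Lemma 5.1(2), along a sequence $\varepsilon\to0$ there are $\tau^i=\tau^i(\varepsilon)$ with $(S_{\tau^i}V_\varepsilon^i,-\varepsilon\tau^i)\to z_0$. The function $\tau\mapsto\langle S_\tau V_0,\dot V_0\rangle$ changes sign at $0$. So we can change $\tau^i$ by $o(1)$ to place both points in $\Sigma$.

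Both points then equal $z_\varepsilon$. Their second components give $\tau^1=\tau^2$, and hence $V_\varepsilon^1=V_\varepsilon^2$. ∎

*Proof of Theorem A.* For $\varepsilon\ge0$ define $m=m_\varepsilon>0$ and $R=R_\varepsilon>0$ by $C_\varepsilon m^{2/q}=qm=R^2$. Put $N_\varepsilon(\psi)=\int G_{\varepsilon,0}(\psi)$. If $\|\psi\|=R$ and $f=g(\psi)$, then
$$N_\varepsilon(\psi)=\int f\psi-M(f)\le R\sqrt{\mathcal H(f)}-M(f)\le qm\Big(\frac{M(f)}m\Big)^{1/q}-M(f)\le(q-1)m.\tag{5.2}$$
Equality forces $M(f)=m$, $\mathcal H(f)=R^2$ and $\psi=If$.

Conversely, let $M(f)=m$ and $\psi=R\,If/\|If\|$. Then
$$R^2-R\sqrt{\mathcal H(f)}=\big[(q-1)m-N_\varepsilon(\psi)\big]+\int\big[\varphi(f)+G(\psi)-f\psi\big],\tag{5.3}$$
and both terms on the right are nonnegative.

Take a maximizer for $C_\varepsilon$. By strict rearrangement [LL, Theorem 3.9] it is radial after a translation. Rescale it in $x$ to a function $f$ with $M(f)=m$.

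Both terms in (5.3) then vanish. So $\psi=If$ is a solution that minimizes $J_\varepsilon(\cdot,0)$ on the sphere $\|\psi\|=R$. Therefore $1-K\ge0$ on $\psi^\perp$, and $\psi$ is a ground state. Propositions 4.1 and 5.2 finish the proof. ∎

From now on $V_\varepsilon=Iu_\varepsilon$ denotes the ground state. We have shown that $f_\varepsilon=u_\varepsilon(m_\varepsilon^{1/n}\cdot)$, that $A_{f_\varepsilon}=B_{f_\varepsilon}=1$, and that $\|V_\varepsilon\|=R_\varepsilon$. By (5.2), the maximizers of $N_\varepsilon$ on the sphere of radius $R_\varepsilon$ are the translates of $V_\varepsilon$.

The map $\varepsilon\mapsto V_\varepsilon$ is continuous for $\varepsilon>0$. By Lemma 5.1, $R_\varepsilon\to R_0$ and $C_\varepsilon\to C_0$ as $\varepsilon\to0$, and $\|\dot V_\varepsilon\|\le C$ on $(0,\varepsilon_1]$.

*Proof of Corollary E.* Let $U_1=(1+|x|^2)^{-(n+\alpha)/2}$ and $\omega=\frac{1-|x|^2}{1+|x|^2}$. Under stereographic projection, $\omega$ is a coordinate on $S^n$. For spherical harmonics $F_l$ of degree $l$, the Funk–Hecke formula [FL] gives
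$$I(U_1F_l)=c\,\mu_lU_1^{q-1}F_l,\qquad\mu_l=\prod_{j=0}^{l-1}\frac{n-\alpha+2j}{n+\alpha+2j}.$$
The proposed maximizer is $u=U_1\frac{1+\omega}2$. It satisfies $u^{a-1}=U_1^{q-1}$ and $u^{b-1}=U_1^{q-1}\frac{1+\omega}2$. Hence
$$Iu=c\Big(\frac{1-\mu_1}2u^{a-1}+\mu_1u^{b-1}\Big).$$
A multiple of a dilate of $u$ therefore solves (1.3).

We compute its Morse index. We have $(b-1)\mu_1=\mu_2$ and $(a-1)(1-\mu_1)=\mu_1-\mu_2$. For $h=U_1F$ with $F=\sum F_l$, the linearized form $\int h^2/Q-\int h\,Ih$ is thus a positive multiple of
$$\int_{S^n}\Big(\mu_2+\frac{\mu_1-\mu_2}{1+\omega}\Big)F^2-\sum_l\mu_l\|F_l\|_2^2 .$$
If $F_0=0$, this is at least $(\mu_1-\mu_2)\big(\int\frac{F^2}{1+\omega}-\|F_1\|_2^2\big)$. That quantity is nonnegative, since
$$\|F_1\|_2^4=\Big(\int FF_1\Big)^2\le\int\frac{F^2}{1+\omega}\int(1+\omega)F_1^2=\|F_1\|_2^2\int\frac{F^2}{1+\omega}.$$
So the index is one, and Theorem A applies. ∎

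## 6. Uniform stability

We apply the Bianchi–Egnell argument [BE] to $J_\varepsilon$. We then return to the original problem by duality, following the idea of [Ca].

**Proposition 6.1.** For $0<\varepsilon\le\varepsilon_1$ and $\|\psi\|=R_\varepsilon$,
$$N_\varepsilon(V_\varepsilon)-N_\varepsilon(\psi)\ge c\inf_{\tau,y}\big(\|\psi-S_{\tau,y}V_\varepsilon\|^2+\varepsilon^2\tau^2\big).$$

*Proof.* The left side is $\delta=J_\varepsilon(\psi,0)-J_\varepsilon(V_\varepsilon,0)$. The infimum is $d^2$, where $d\le2R_\varepsilon$ is the distance from $(\psi,0)$ to the orbit $\mathcal O_\varepsilon$ of $(V_\varepsilon,0)$ under (3.3).

If the claim fails, there are $\varepsilon_j\to\varepsilon\in[0,\varepsilon_1]$ and $\psi_j$ with $d_j>0$ and $\delta_j=o(d_j^2)$. In particular $\delta_j\to0$. Put $z=(V_\varepsilon,0)$. We pass to subsequences freely.

**Step 1: the group moves $(\psi_j,0)$ to points $z_j\to z$.**

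Suppose first that $\varepsilon>0$. By (3.2), $N_\varepsilon(\psi_j)\to N_\varepsilon(V_\varepsilon)$, and $|\{\psi_j>s\}|\ge s$ for some $s>0$.

Take a Schwartz function $\chi$ with $\hat\chi=1$ near $0$, and let $\chi_\rho=\rho^{-n}\chi(\cdot/\rho)$. Then $\|\psi_j-\chi_\rho*\psi_j\|_2\le C\rho^{\alpha/2}$. For small fixed $\rho$, Chebyshev's inequality gives points where $\chi_\rho*\psi_j\ge s/2$. So after translations $\psi_j\to\psi\ne0$ weakly and a.e.

By (5.2) and scaling in $x$, $N_\varepsilon(\phi)\le N_\varepsilon(V_\varepsilon)(\|\phi\|/R_\varepsilon)^p$ for all $\phi$. With $t=\|\psi\|^2/R_\varepsilon^2\in(0,1]$, the Brezis–Lieb lemma gives $1\le t^{p/2}+(1-t)^{p/2}$. Hence $t=1$, the convergence is strong, and $\psi$ is a translate of $V_\varepsilon$.

Suppose now that $\varepsilon=0$. Since $N_0\ge N_{\varepsilon_j}$, (K3) gives $S_{\tau_j,y_j}\psi_j\to V_0$. Let $\sigma_j=-\varepsilon_j\tau_j\to\sigma\in[-\infty,\infty]$. By (3.3) and dominated convergence,
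$$N_0(V_0)=\lim\int G_{\varepsilon_j,\sigma_j}(S_{\tau_j,y_j}\psi_j)=\Theta(\sigma)^{1-p}N_0(V_0).$$
So $\sigma=0$.

**Step 2: the Hessian $\mathcal L=J_\varepsilon''(z)$.** This operator is the identity plus a compact operator. Its kernel is the $(n+1)$-dimensional tangent space of the orbit. For $\varepsilon=0$ this follows from (5.1) and (K2). For $\varepsilon>0$, subtract a multiple of $(\dot V_\varepsilon,-\varepsilon)$ from a kernel element to remove its second component, and apply Proposition 4.1.

The critical point $z$ minimizes $J_\varepsilon$ on $\{\|\psi\|=R_\varepsilon\}\times\mathbb R$. This follows from (5.2), together with (3.3) if $\varepsilon>0$ and with $\Theta\ge1$ if $\varepsilon=0$. So $\mathcal L\ge0$ on $\Pi=V_\varepsilon^\perp\times\mathbb R$.

We have $\partial_\sigma J_\varepsilon(V_\varepsilon(e^{-t}\cdot),0)=e^{nt}\partial_\sigma J_\varepsilon(z)=0$. With Lemma 3.1 this gives $\mathcal L(Z,0)=(-\alpha V_\varepsilon,0)$. Hence $\Pi$ is $\mathcal L$-orthogonal to $(Z,0)\notin\Pi$, and every null vector of the form on $\Pi$ lies in $\ker\mathcal L$. Therefore $\mathcal L$ is coercive on $\Pi\cap(\ker\mathcal L)^\perp$.

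**Step 3: conclusion.** By Step 1 and Lemma 5.1, $d_j\to0$. Let $w_j\in\mathcal O_{\varepsilon_j}$ be a point nearest to $z_j$. It exists because, for fixed large $j$, a minimizing sequence has bounded $\tau$ and $y$. Then $w_j\to z$.

The tangent space of the orbit at $w_j$ is an $(n+1)$-dimensional subspace of $\ker J''_{\varepsilon_j}(w_j)$. Since $J''_{\varepsilon_j}(w_j)\to\mathcal L$ in norm, these tangent spaces converge to $\ker\mathcal L$.

The unit vectors $v_j=(z_j-w_j)/d_j$ are orthogonal to these tangent spaces. Their distance to $\Pi$ tends to zero, because the first components of $z_j$ and $w_j$ have the same norm. Taylor's formula at the critical point $w_j$ now gives
$$\delta_j=\tfrac12d_j^2\big(\langle\mathcal Lv_j,v_j\rangle+o(1)\big)\ge c\,d_j^2,$$
a contradiction. ∎

**Proposition 6.2.** Let $0<\varepsilon\le\varepsilon_1$, $f\ge0$, $M(f)=1$ and $\delta=C_\varepsilon-\mathcal H(f)$. After a translation of $f$, there is $\tau$ such that, for all $r\in[a,b]$,
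$$\varepsilon^2\|f-f_\varepsilon\|_r^{\max(2,r)}\le C\delta,\qquad\|f-D_\tau f_\varepsilon\|_r^{\max(2,r)}+\varepsilon^2\tau^2\le C\delta.\tag{6.1}$$

*Proof.* By Theorem A we may assume $\delta>0$. Since $m_\varepsilon$ is bounded above and below, we may rescale $x$ so that $M(f)=m_\varepsilon$ and $f_\varepsilon$ becomes $u_\varepsilon$. Write $\varphi=\varphi_{\varepsilon,0}$, $g=g_{\varepsilon,0}$ and
$$\mathcal B(f_1,f_2)=\int\big[\varphi(f_1)-\varphi(f_2)-\varphi'(f_2)(f_1-f_2)\big].$$
We have $\varphi''(s)\ge cs^{r-2}$. For $f_i\ge0$ with $M(f_i)\le C$, it follows that
$$\mathcal B(f_1,f_2)\ge c\int(f_1-f_2)^2(f_1+f_2)^{r-2}\ge c\|f_1-f_2\|_r^{\max(2,r)},\tag{6.2}$$
where we used Hölder's inequality when $r<2$.

Let $\psi=R\,If/\|If\|$. The last term in (5.3) is $\mathcal B(f,g(\psi))$. By (5.3) and Proposition 6.1, after a translation there is $\tau$ with
$$\mathcal B(f,g(\psi))+\|\psi-S_\tau V_\varepsilon\|^2+\varepsilon^2\tau^2\le C\delta .$$
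Let $\phi\ge0$ with $\|\phi\|=R$. By (3.1), $M(g(\phi))\le\int\phi\,g(\phi)\le C$, and
$$\mathcal B(g(\psi),g(\phi))\le\int(g(\psi)-g(\phi))(\psi-\phi)\le C\|\psi-\phi\|^2 .$$
With (6.2), this gives
$$\|f-g(\phi)\|_r^{\max(2,r)}\le C\big(\delta+\|\psi-\phi\|^2\big).$$

Take $\phi=V_\varepsilon$. Since $\|S_\tau V_\varepsilon-V_\varepsilon\|\le|\tau|\|\dot V_\varepsilon\|\le C\sqrt\delta/\varepsilon$, we get the first estimate.

Now take $\phi=S_\tau V_\varepsilon$. By (3.3), $D_\tau u_\varepsilon=g_{\varepsilon,-\varepsilon\tau}(\phi)$. Since $\varepsilon|\tau|\le C$, (3.1) gives $|D_\tau u_\varepsilon-g(\phi)|\le C\varepsilon|\tau|\,g(\phi)$. This proves the second estimate. ∎

## 7. Proof of Theorem B

**Part 1.** For $\mathcal H$, use the first estimate in (6.1) with $r=a,q,b$, and note that the distances are bounded. For $\mathcal A$, apply this to $f\circ T$ and use (2.2) with $\mathcal C=C_\varepsilon$.

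**Part 2.** If $f=f^*$, then $\mathcal A(f)=\mathcal H(f)$. Since rearrangement is a contraction in every $L^r$, all the distances from such an $f$ are attained at $f_\varepsilon$.

As in [WW], we first test with dilations. Let $f(x)=(D_\tau f_\varepsilon)(\Theta(\varepsilon\tau)^{1/n}x)$, so that $M(f)=1$. As $\tau\to0$,
$$C_\varepsilon-\mathcal H(f)=C_\varepsilon\big(1-\Theta(\varepsilon\tau)^{-2/q}\big)\sim\frac{4\theta(1-\theta)C_\varepsilon}q\,\varepsilon^2\tau^2,\qquad\|f-f_\varepsilon\|_q\sim|\tau|\,\|\dot f_\varepsilon\|_q .$$
Here $\dot f_\varepsilon=\partial_\tau D_\tau f_\varepsilon|_{\tau=0}$ is nonzero, because no nonzero $L^q$ function is homogeneous. Since $\|\cdot\|_X\ge\|\cdot\|_q$, no exponent below $2$ is possible, and
$$k_\varepsilon(\mathcal F,Y)\le\frac{4\theta(1-\theta)C_\varepsilon}{q\|\dot f_\varepsilon\|_q^2}\,\varepsilon^2.\tag{7.1}$$

If $b>2$, take $h_k=f_\varepsilon+t|\mathbb B_{1/k}|^{-1/b}1_{\mathbb B_{1/k}}$ with $t>0$ small. As $k\to\infty$, $h_k\to f_\varepsilon$ in $L^a\cap L^q$, and $M(h_k)\to1+(1-\theta)t^b$ by the Brezis–Lieb lemma.

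For large $k$, normalize $h_k$ by a factor $1-O(t^b)$. The deficit is then $O(t^b)$, while the $X$-distance is at least $t-O(t^b)$. So no exponent below $b$ is possible in $X$.

**Part 3.** Take any sequence $\varepsilon\to0$; we pass to subsequences freely. Lemma 5.1 gives $\tau_\varepsilon$ with $\varepsilon\tau_\varepsilon\to0$ such that $\tilde V=S_{\tau_\varepsilon}V_\varepsilon$ and $\tilde Z=-x\cdot\nabla\tilde V$ converge in $L^p$ and a.e. Also $\tilde u=D_{\tau_\varepsilon}u_\varepsilon\to U$ a.e.

Eventually $b<2<p$. For $r\in[a,b]$, (3.1) gives
$$\tilde u^r\le C\tilde u\tilde V\le C\tilde V^p,\qquad|D_{\tau_\varepsilon}\dot u_\varepsilon|^r\le C\tilde u^r(1+\tilde Z/\tilde V)^r\le C(\tilde V+\tilde Z)^p.\tag{7.2}$$
Since $\|D_sh\|_r^r=e^{(r-q)s}\|h\|_r^r$, dominated convergence yields
$$\|\dot f_\varepsilon\|_r\to\|\dot U\|_q/\|U\|_q=\ell\qquad(r=a,q,b).\tag{7.3}$$
For the last equality, stereographic projection turns $U^qdx$ into a multiple of surface measure on $S^n$ and $\dot U/U$ into a coordinate $\omega$. The mean of $|\omega|^q$ is $\ell^q$. Now (7.1) gives the upper bound in part 3.

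For the lower bound it suffices to treat $Y=X$. Take normalized functions $f$, depending on $\varepsilon$, with deficit $\Delta=C_\varepsilon-\mathcal F(f)$ and $X$-distance $d>0$. We may assume that $\Delta/(\varepsilon d)^2$ is bounded. Then $\Delta\to0$, and $\Delta>0$ by part 1.

Apply (6.1). If $\mathcal F=\mathcal A$, first replace $f$ by a suitable $f\circ T$ using (2.2); this changes none of $\Delta,d,A_f,B_f$. We obtain
$$f=w+h,\qquad w=D_\tau f_\varepsilon,\qquad\|h\|_X+\varepsilon|\tau|\le C\sqrt\Delta .$$
Since $w-f_\varepsilon=\int_0^\tau D_s\dot f_\varepsilon\,ds$, (7.3) gives
$$\varepsilon d\le\ell\,\varepsilon|\tau|+o(\sqrt\Delta).\tag{7.4}$$

Next we compare $\varepsilon\tau$ with $B_f-A_f$. Taylor's formula gives
$$B_f-A_f=B_w-A_w+\int(bw^{b-1}-aw^{a-1})h+O\big(\|h\|_a^a+\|h\|_b^b\big).$$
The remainder is $o(\sqrt\Delta)$, since $a,b\to q>1$. Also $B_w-A_w=2\varepsilon\tau+O(\Delta)$. To bound the integral, write
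$$|bw^{b-1}-aw^{a-1}|=\chi\,(w^{a-1}+w^{b-1}),\qquad\chi=\frac{|bw^{2\varepsilon}-a|}{1+w^{2\varepsilon}}\le2 .$$
After a rescaling of $x$, $w^{2\varepsilon}$ becomes $e^{2\varepsilon(\tau-\tau_\varepsilon)}\tilde u^{2\varepsilon}$, which tends to $1$ a.e. By (7.2) and dominated convergence, $\int\chi^{r'}w^r\to0$ for $r=a,b$. Hölder's inequality shows that the integral is $o(\|h\|_X)$. Hence
$$s:=B_f-A_f=2\varepsilon\tau+o(\sqrt\Delta).\tag{7.5}$$

Finally, $M(f)=1$ means that $A_f=1-(1-\theta)s$ and $B_f=1+\theta s$. By (1.2),
$$\Delta\ge C_\varepsilon\Big(1-\big(A_f^\theta B_f^{1-\theta}\big)^{2/q}\Big)=(1+o(1))\,\frac{\theta(1-\theta)C_0}q\,s^2 .$$
With (7.4) and (7.5), this gives
$$\varepsilon^2d^2\le(1+o(1))\,\frac{q\ell^2}{4\theta(1-\theta)C_0}\,\Delta,$$
which is the lower bound.

**Part 4.** Now $\Theta=\cosh$. Near $(\varepsilon,\sigma)=(0,0)$, each derivative of $G_{\varepsilon,\sigma}(t)$ and $tg_{\varepsilon,\sigma}(t)$ in $(\varepsilon,\sigma)$ is $O(t^p(1+|\log t|)^k)$ for some $k$. This follows by differentiating $\varphi'(g)=t$ and using (3.1).

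Since $V_0$ is bounded and decays like $|x|^{\alpha-n}$, both $J_\varepsilon(z_0)$ and $J'_\varepsilon(z_0)$ are smooth in $\varepsilon$ near $0$. The first is even in $\varepsilon$. Using $\Theta'(0)=0$ and $\int U^q\log U=0$, we get
$$J'_\varepsilon(z_0)=O(\varepsilon^2),\qquad J_\varepsilon(z_0)=J_0(z_0)+\frac{\varepsilon^2}2\int U^q\log^2U+O(\varepsilon^4).$$

The critical point $z_\varepsilon\in\mathcal O_\varepsilon$ from Proposition 5.2 therefore satisfies $z_\varepsilon-z_0=O(\varepsilon^2)$. Hence $J_\varepsilon(z_\varepsilon)=J_\varepsilon(z_0)+O(\varepsilon^4)$.

By Lemma 3.1, $J_\varepsilon(z_\varepsilon)=(1-\frac q2)m_\varepsilon$. Since $C_\varepsilon=qm_\varepsilon^{1-2/q}$, the expansion follows with
$$\kappa=\frac{\int U^q\log^2U}{q\int U^q}.$$
This is the constant of [WW]. ∎
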